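\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\dn}{\mathsf n}
\newcommand{\de}{\mathsf e}
\newcommand{\ds}{\mathsf s}
\newcommand{\dw}{\mathsf w}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Universality of ideals generated by adjacent $2$-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ideal of all adjacent $2$-minors of a generic $m\times n$-matrix is universal among ideals generated by differences of monomials. First, every such ideal, together with a primary decomposition, is obtained from it by a localization, a colon and a contraction. Second, for large $m$ and $n$ the number of its embedded prime ideals, its regularity and the degree of each of its reduced Gr\"obner bases are of order $2^{2^{\Theta(mn)}}$. Finally, it is PSPACE-complete to decide whether two contingency tables are connected by adjacent moves, even if the number of rows is fixed and all entries are at most $5$.
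\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, let $S=K[X]$ be the polynomial ring in the entries of a generic $m\times n$-matrix $X=(x_{ij})$, and let $I_{m,n}\subset S$ be the ideal generated by all adjacent $2$-minors $x_{i,j}x_{i+1,j+1}-x_{i+1,j}x_{i,j+1}$. Saturating $I_{m,n}$ with respect to the product of the variables gives the determinantal ideal $I_2(X)$, a Cohen--Macaulay prime ideal with a quadratic Gr\"obner basis. This paper is about the other primary components of $I_{m,n}$. Throughout, a \emph{binomial} is a difference of two monomials.

Diaconis, Eisenbud and Sturmfels \cite{DES} introduced $I_{m,n}$ in order to study random walks on contingency tables, that is, on matrices of non-negative integers. An \emph{adjacent move} adds $\pm\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ to a block of two consecutive rows and two consecutive columns, provided that no entry becomes negative. By \cite[Theorem 1.1]{DES}, two tables $T$ and $T'$ are connected by adjacent moves exactly when $x^T-x^{T'}\in I_{m,n}$. The program of \cite{DES} is to turn a primary decomposition of $I_{m,n}$ into a usable criterion for connectedness.

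The decomposition was found in \cite{DES} for $2\times n$- and $4\times4$-matrices, and by Ho\c{s}ten and Shapiro \cite{HSh} for $3\times 5$-matrices. Ho\c{s}ten and Sullivant \cite{HSu} determined the minimal prime ideals for all $m$ and $n$. Each of them is generated by variables and $2$-minors and is determined by the variables it contains, so there are at most $2^{mn}$. Herzog and Hibi \cite{HH} extended this description to special configurations of adjacent $2$-minors, and Hibi, Navarra, Qureshi and Saeedi Madani \cite{HNQS} to all configurations. The minimal prime ideals give conditions for connectedness which are necessary in general and sufficient for radical ideals \cite{HH}. Herzog and Hibi point out that the embedded prime ideals are not understood, and that the known examples suggest no pattern. The regularity has been computed for complete intersections and for cross-shaped configurations, where it exceeds the number of minors by at most one; see Hibi and Seyed Fakhari \cite{HF}.

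We prove that a primary decomposition of the ideals $I_{m,n}$ contains a primary decomposition of every binomial ideal. Our main result, Theorem~\ref{universal}, says the following. If $J\subset K[y_1,\ldots,y_k]$ is generated by binomials, and if $m$ and $n$ exceed a constant multiple of the length of this presentation, then there are monomials $u,h\in S$ and cross ratios $g_1,\ldots,g_k$ of disjoint $2\times2$-submatrices of $X$ such that
\[
J=\{f\colon\ u\,f(g_1^{16},\ldots,g_k^{16})\in I_{m,n}S_h\}.
\]
In particular, each associated prime ideal of $J$ is the contraction of one of $I_{m,n}$. For example, every root of unity is needed to write down the embedded prime ideals of the $I_{m,n}$ over $\CC$ (Corollary~\ref{roots}). The closest earlier result of this kind that we know is the theorem of De Loera and Onn \cite{DO} that Markov bases of three-way tables are arbitrarily complicated. There the complexity lies in the toric ideal, whereas here the toric ideal is $I_2(X)$.

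The difficulty is that $I_{m,n}$ has no parameters except $m$ and $n$. No move can be forbidden, so $J$ must be encoded in a single table, and one has to control all tables which can be reached from it. In Section~1 we show how to glue families of tables without creating new moves. In Section~2 we construct the families we need, among them a counter of unbounded capacity. In Section~3 we use them to realize arbitrary Boolean constraints. The plan of building wires, latches and crossings inside a reversible puzzle is taken from Hearn and Demaine \cite{HD}, and the use of solution graphs of Boolean formulas from Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP}. The main theorem is proved in Section~4.

In Section~5 we apply it to a variant of the ideals of Mayr and Meyer \cite{MM}. We obtain constants $c>0$ and $m_0$ such that for all $m,n\geq m_0$ the regularity of $I_{m,n}$, the degree of any of its Gr\"obner bases and, for algebraically closed $K$, the number of its embedded prime ideals are all at least
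\[
2^{2^{cmn}};
\]
see Theorem~\ref{double}. Up to the value of $c$, no ideal generated by quadrics in $mn$ variables behaves worse.

The last section returns to contingency tables. We show in Theorem~\ref{tables} that connectedness by adjacent moves is PSPACE-complete, and that tables with entries at most $5$ can be $2^{cmn}$ moves apart. Thus, unless $\mathrm P=\mathrm{PSPACE}$, no criterion for connectedness can be checked in polynomial time. Our constant $m_0$ is large, and we have not tried to optimize it.

\section{Families of tables closed under adjacent moves}

A \emph{table} is a function $T\colon\ZZ^2\to\NN$ of finite support. We think of $T(v)$ as a number of \emph{tokens} lying on the point $v$. Row $y$ consists of the points with second coordinate $y$. Two points are \emph{diagonal neighbours} if they differ by $\pm1$ in both coordinates. A \emph{move} replaces two tokens on diagonal neighbours $(x,y)$ and $(x',y')$ by tokens on $(x,y')$ and $(x',y)$. These four points form the \emph{cell} of the move.

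Moves are reversible and preserve all row and column sums. Hence a table supported in a rectangle never leaves it. We identify $m\times n$ contingency tables with tables supported in a fixed rectangle with $m$ rows and $n$ columns.

A \emph{device} is a set $P$ of tables, called its \emph{states}, which is closed under moves and for which the union $V(P)$ of the supports is finite. A \emph{port} of $P$ is a point $v$, together with a closed axis-parallel quadrant $Q_v$ with apex $v$, such that for all $T\in P$:
\begin{enumerate}
\item[(P1)] $V(P)\cap Q_v=\{v\}$ and $T(v)\leq1$;
\item[(P2)] if $T(v)=1$, then no token of $T$ other than the one on $v$ has a diagonal neighbour in $Q_v\setminus\{v\}$.
\end{enumerate}
The port is \emph{on} if $T(v)=1$, and \emph{off} otherwise. Devices may be translated, rotated and reflected.

\begin{Example}\label{basic}
(a) A \emph{strip} of length $\ell\geq2$ consists of the tables on $\{0,\ldots,\ell\}\times\{0,1\}$ with one token in each column and exactly one token in row $0$, its \emph{main row}. A move shifts the token in the main row by one step. The points $(0,0)$ and $(\ell,0)$ are ports, with quadrants $\{x\leq0,\,y\leq0\}$ and $\{x\geq\ell,\,y\leq 0\}$. They are never both on.

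(b) A \emph{bit} consists of the tables on $\{-1,0,1\}^2$ with row sums and column sums $1,2,1$. Up to rotation these are
\[
\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&1\\1&1&0\\0&1&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&1\\0&2&0\\1&0&0\end{pmatrix}.
\]
The four corners, with the outward quadrants, are ports. The states correspond to the sets of corners which are contained in a diagonal, and the moves add or remove one corner.
\end{Example}

A \emph{junction} consists of a port of a strip $P$ and a port of another device $P'$, located at the same point $v$, such that $V(P)$ lies in the quadrant $Q_v$ of $P'$. An \emph{assembly} is a finite family of devices and junctions such that each port belongs to at most one junction, and such that any two devices without a common junction have distance at least $2$ in the maximum norm.

A \emph{state} of an assembly is a choice of a state $T_P$ for each device $P$ such that at each junction at least one of the two ports is on. Its \emph{table} is obtained from $\sum_PT_P$ by removing one token at each junction.

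\begin{Proposition}\label{glue}
Distinct states of an assembly have distinct tables. The moves which can be applied to the table of a state are exactly the moves of single devices which lead to a state again.
\end{Proposition}

\begin{proof}
The sets $V(P)$ meet only at junctions. The state of a strip can be read off from the row which is not its main row. Since every junction involves a strip, the table then determines the states of the other devices as well.

A move of one device which leads to a state leaves the table non-negative, so it is a move of the table. Conversely, suppose that the table $T$ of a state has tokens on diagonal neighbours $u$ and $u'$. By (P1), every device $P$ with $u\in V(P)$ has a token on $u$, and the same holds for $u'$. If $u$ and $u'$ lie in the same $V(P)$, then the move is a move of $P$. It leads to a state, because the new table is non-negative at the junctions.

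Otherwise, after possibly exchanging $u$ and $u'$, there is a junction $v$ of a strip $P$ and a device $P'$ with $u\in V(P)\setminus\{v\}\subset Q_v\setminus\{v\}$ and $u'\in V(P')\setminus\{v\}$. By (P2) the port of $P'$ is off. So the port of $P$ is on, and the other tokens of $P$ lie in the interior of $Q_v$. It follows that $u'\in Q_v$, contradicting (P1).
\end{proof}

\section{Crossings, latches and pumps}

We need three more devices, and all of them come from one construction. Denote the origin by $o$, the four directions and their unit vectors by $\dn,\de,\ds,\dw$, and the points $(\pm1,\pm1)$ by $\dn\de$, $\dn\dw$, $\ds\de$, $\ds\dw$. Assign to each of the two coordinate axes a \emph{type}
\[
(\kappa,\alpha)\in\{(1,1),\,(2,1),\,(3,2)\}.
\]
Note that $\kappa\leq\alpha+1$. The axis will carry $\kappa$ tokens, and a port at either of its ends will use up $\alpha$ of them.

The northern \emph{arm} is the region $\{|x|\leq7,\ y\geq2\}$. The other three arms are its rotations about $o$. Neighbouring arms overlap inside the square $Z=[-7,7]^2$. We always describe an arm after rotating it to the north, and $(\kappa,\alpha)$ then denotes the type of its axis. A table is called \emph{open} if the following conditions hold.
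\begin{enumerate}
\item[(i)] It is supported in the union of $\{-1,0,1\}^2$ and the four arms, and each axis carries exactly $\kappa$ tokens. A token on $o$ counts for both axes.
\item[(ii)] The tokens in each arm are a token on $(-2,11)$, called the \emph{key}, and one further token $(z_y,y)$ for each $y=2,\ldots,12+\alpha$.
\item[(iii)] For each arm, the word $z_2,\ldots,z_{12+\alpha}$ with its zeros deleted has one of the two \emph{endings}
\[
-1,\,1^{4+\alpha},\,-1\qquad\text{or}\qquad -1,\,-2,\,1^{4+\alpha},\,-1 .
\]
\end{enumerate}
Here $1^j$ stands for $j$ letters $1$. The purpose of (iii) is that a move exchanges consecutive letters which differ by $1$, so that only the letter $0$ can pass both a letter $1$ and a letter $-1$.

The last letter $-1$ is called the \emph{bolt}. It lies in row $12$ exactly when $\alpha$ zeros follow it. In this case the move of the bolt with the key takes the key to $(-2,12)$ and the bolt to $(-1,11)$. We call the resulting arm \emph{closed}. If moreover $z_{10}=0$, a further move replaces the tokens on $(-1,11)$ and $(0,10)$ by tokens on $(-1,10)$ and $(0,11)$. We call the resulting arm \emph{jammed}; see Figure~\ref{head}. The \emph{cross} of the given types is the set of all tables obtained from an open table by closing or jamming some of its arms, possibly none.

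\begin{figure}[hbt]
\[
\begin{array}{r|cccc}
13&\cdot&\cdot&\bullet&\cdot\\
12&\cdot&\circ&\cdot&\cdot\\
11&\ast&\cdot&\cdot&\bullet\\
10&\cdot&\cdot&\bullet&\cdot\\
9&\cdot&\cdot&\cdot&\bullet\\
8&\cdot&\cdot&\cdot&\bullet\\ \hline
&-2&-1&0&1
\end{array}
\qquad
\begin{array}{|cccc}
\cdot&\cdot&\bullet&\cdot\\
\ast&\cdot&\cdot&\cdot\\
\cdot&\circ&\cdot&\bullet\\
\cdot&\cdot&\bullet&\cdot\\
\cdot&\cdot&\cdot&\bullet\\
\cdot&\cdot&\cdot&\bullet\\ \hline
-2&-1&0&1
\end{array}
\qquad
\begin{array}{|cccc}
\cdot&\cdot&\bullet&\cdot\\
\ast&\cdot&\cdot&\cdot\\
\cdot&\cdot&\bullet&\bullet\\
\cdot&\circ&\cdot&\cdot\\
\cdot&\cdot&\cdot&\bullet\\
\cdot&\cdot&\cdot&\bullet\\ \hline
-2&-1&0&1
\end{array}
\]
\caption{The end of an open, a closed and a jammed arm of type $(2,1)$. The key is $\ast$ and the bolt is $\circ$.}\label{head}
\end{figure}

\begin{Proposition}\label{cross}
A cross is a device. In each arm the point $(-2,12)$ with the quadrant $\{x\leq-2,\ y\geq12\}$ is a port. If this port is on, then $\alpha$ tokens of the axis lie in rows $\geq13$.
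\end{Proposition}

\begin{proof}
We begin with three observations on an arm of an open table. Its word has $11+\alpha$ letters, and at most $\kappa$ of them are zero.
\begin{enumerate}
\item[(1)] The bolt lies in a row $\geq 12+\alpha-\kappa\geq11$. By (iii), the other letters among the last $5+\alpha$ letters $z_8,\ldots,z_{12+\alpha}$ are $0$ or $1$, and $z_7\neq2$.
\item[(2)] The ending and the zeros account for at most $(7+\alpha)+3$ letters. Hence $z_2$ comes before the ending.
\item[(3)] At most one letter is $-2$. Indeed, by (1) such a letter lies on $\{x=-2,\ |y|\leq7\}$, and this set carries exactly one token by (ii) for the western arm.
\end{enumerate}

We claim that a move which involves no key takes an open table to an open table. Suppose first that one of its tokens lies outside $Z$, say in the northern arm. By (1), the move exchanges a zero with a letter $\pm1$, and its cell meets no other arm. So (i)--(iii) are preserved.

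Now suppose that the cell lies in $Z$. Then (i) and (ii) are preserved. On any given arm the move has no effect, or it changes only $z_2$, or it exchanges two consecutive letters which differ by $1$. By (2), only an exchange of two non-zero letters can affect the ending, and then the letters are the first $-1$ of the ending and a letter $-2$. By (3), this turns one of the two endings into the other. The claim follows. By (1), the only move of a key in an open table is the one which closes its arm.

Next let $T$ be obtained from the open table $T^\circ$ by closing or jamming some arms. In a closed arm, row $12$ contains only the key, the rows above it contain zeros, and $z_{10},z_{11}\in\{0,1\}$. Hence the only moves which involve the bolt or a token above row $11$ are reopening and jamming. In a jammed arm we have $z_{10}=0$, and with the $\alpha$ zeros at the top this exhausts the tokens of the axis. Hence $z_8=z_9=z_{11}=1$. As Figure~\ref{head} shows, the only move which involves a token above row $8$ is the one leading back to the closed arm.

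Any other move of $T$ either closes an open arm, or is a move of $T^\circ$ which involves no key. In the latter case it keeps the bolt in row $12$ in the arms to be closed or jammed, and keeps $z_{10}=0$ in the arms to be jammed. Thus the cross is closed under moves.

Condition (P1) is clear. The port is on exactly when the arm is closed or jammed. Then the only token other than the key which can have a diagonal neighbour in the quadrant is the bolt on $(-1,11)$, and this neighbour is the port itself. This proves (P2). The last assertion holds by construction.
\end{proof}

We name the four ports after their directions. For a state of a cross, let $N$ and $E$ be the numbers of tokens on the positive $y$-axis and on the positive $x$-axis, and let $q$ be the number of tokens with $x,y>0$. A move is \emph{central} if its cell contains $o$. Only central moves change $N$ or $E$, and only the moves in the cell $\{0,1\}^2$ change $q$. A central move requires, for each of the two axes, a token of this axis in $\{-1,0,1\}^2$.

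To produce sequences of moves it suffices to work with $3\times3$-tables. Let $T_*$ consist of the four keys and, in each arm, the word $1^5,-1,1^{4+\alpha},-1$. Let $M$ be a table on $\{-1,0,1\}^2$ with $\kappa$ tokens on each axis. Then $T_*+M$ is open.

If $M(\dn)\geq\alpha$, the northern arm can be closed as follows. Move a token from $(0,1)$ to $(0,2)$ by means of the letter $z_2=1$, and slide this zero past all non-zero letters. Do this $\alpha$ times, and then move the key. This procedure does not depend on $M$ and does not touch the other arms. Inside $\{-1,0,1\}^2$ it only shifts $\alpha$ tokens from $\dn$ to $\dn\de$. If $H$ is a set of directions with $M(d)\geq\alpha$ for all $d\in H$, we write $[M,H]$ for the state obtained from $T_*+M$ by closing the arms in $H$ in this way. We have shown:

\begin{Lemma}\label{standard}
Whenever the states in question are defined, $[M,H]$ is connected to $[M,H\cup\{d\}]$, and to $[M',H]$ if $M'$ differs from $M$ by a move. In both cases the ports in $H$ stay on throughout.
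\end{Lemma}

The three crosses which we use have the following types.
\[
\begin{array}{l|cc}
&y\text{-axis}&x\text{-axis}\\ \hline
\text{crossing}&(3,2)&(3,2)\\
\text{latch}&(2,1)&(3,2)\\
\text{pump}&(2,1)&(1,1)
\end{array}
\]
A latch is called \emph{set} if $E\geq2$. With $\kappa$ referring to the $y$-axis, and with north at the top, put
\[
M_0=\begin{pmatrix}0&1&3\\2&0&1\\0&\kappa-1&0\end{pmatrix},\qquad
U=\begin{pmatrix}1&0&-1\\-1&0&1\\0&0&0\end{pmatrix},\qquad
U'=\begin{pmatrix}0&1&-1\\0&0&0\\0&-1&1\end{pmatrix}.
\]
The \emph{rest states} of a latch are $[M_0,\{\dn,\ds,\dw\}]$ and $[M_0+U,\{\dn,\ds,\de\}]$. Those of a crossing are
\[
[M_0,\{\ds,\dw\}],\quad [M_0+U,\{\ds,\de\}],\quad [M_0+U',\{\dn,\dw\}],\quad [M_0+U+U',\{\dn,\de\}].
\]
All entries of these tables are at most $5$.

\begin{Lemma}\label{latch}
\begin{enumerate}
\item[(a)] Opposite ports of a crossing are never both on.
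\item[(b)] A latch is set if $\de$ is on, and it is not set if $\dw$ is on. While $\dn$ and $\ds$ are both on, no move changes whether it is set.
\item[(c)] If a port is on in two rest states of a crossing or a latch, then these states are connected by moves during which this port stays on.
\end{enumerate}
\end{Lemma}

\begin{proof}
On an axis of type $(3,2)$, a port which is on keeps two of the three tokens on its side. If $\dn$ and $\ds$ are on in a latch, then no token of the $y$-axis is available for a central move. This proves (a) and (b).

For (c) we use Lemma~\ref{standard}. For a crossing, the reflection in the line $x=y$ fixes $M_0$ and exchanges $U$ and $U'$. So in all cases we may assume that the port is $\ds$ or $\dn$, and that $U$ has to be added. We first open the other arms, and we close the required ones at the end. If the port is $\ds$, we use the moves
\[
(\dw,\dn)\to(o,\dn\dw),\qquad (o,\dn\de)\to(\dn,\de).
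\]
If the port is $\dn$, we first add $U'$ by the moves $(\ds,\de)\to(o,\ds\de)$ and $(o,\dn\de)\to(\dn,\de)$. This provides a spare token on $\dn$. We then add $U$ as before, and subtract $U'$ by the reverse moves. At most two tokens on $\dn\de$ are used, and these are available.
\end{proof}

We turn to the pump. Let $H_0,\ldots,H_7$, with indices modulo $8$, be the sets
\[
\{\dn\},\ \{\dn,\de\},\ \{\de\},\ \{\de,\ds\},\ \{\ds\},\ \{\ds,\dw\},\ \{\dw\},\ \{\dw,\dn\}.
\]
For a state of the pump in which all ports in $H_j$ are on, we define the \emph{angle}
\[
\varphi_j=\begin{cases}8\,(q+E(N-1)-13)+j&\text{if } 0\leq j\leq3,\\ 8\,(q+EN-14)+j&\text{if } 4\leq j\leq 7.\end{cases}
\]
For $a,t\in\NN$ we set
\[
R(a,t)=\left[\begin{pmatrix}t&1&a\\0&1&0\\a&0&t\end{pmatrix},\{\dn\}\right].
\]

\begin{Lemma}\label{pump}
\begin{enumerate}
\item[(a)] A move during which the ports in $H_j$ stay on does not change $\varphi_j$.
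\item[(b)] If the ports in $H_j\cup H_{j+1}$ are on, then $\varphi_{j+1}=\varphi_j+1$.
\item[(c)] One always has $\varphi_j\geq-112$, and $\varphi_0=8a$ in the state $R(a,t)$.
\item[(d)] For $t\geq1$ there is a sequence of moves from $R(a,t)$ to $R(a+1,t-1)$ which consists of five consecutive parts, during which the ports $\dn,\de,\ds,\dw,\dn$, respectively, stay on.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Only central moves matter. There are none if $\de$ or $\dw$ is on, because the $x$-axis has only one token. So let $j=0$ or $j=4$. By reversibility we may assume that the move replaces tokens on $o$ and $(\xi,\eta)$ by tokens on $(\xi,0)$ and $(0,\eta)$. Before the move $E=0$. After the move, the product $E(N-1)$ for $j=0$, and the product $EN$ for $j=4$, equals $1$ if $\xi=\eta=1$ and $0$ otherwise. This is exactly the amount by which $q$ drops.

(b) Only $j=3$ and $j=7$ require an argument. For $j=3$ we have $E=1$, and for $j=7$ we have $E=0$. In both cases the assertion follows from the formulas.

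(c) The bound follows from $q,N\geq0$ and $E\in\{0,1\}$. The table $T_*$ has $13$ tokens with $x,y>0$: the ten letters $1$ of the northern arm, and the two letters $-1$ and the key of the eastern arm. Closing an arm uses no central move. Hence $q=a+13$ and $E=0$ in $R(a,t)$.

(d) We use Lemma~\ref{standard}. Apply $(o,\ds\de)\to(\ds,\de)$. Close $\de$, open $\dn$, close $\ds$ and open $\de$. Apply $(\dn,\de)\to(o,\dn\de)$ and $(o,\dn\dw)\to(\dn,\dw)$. Close $\dw$, open $\ds$, close $\dn$ and open $\dw$. Finally apply $(\ds,\dw)\to(o,\ds\dw)$.
\end{proof}

\section{Boolean constraints realized by adjacent moves}

A \emph{system} consists of finitely many Boolean variables, constraints and pumps. A constraint is an arbitrary condition on a non-empty set of variables, and to each pump are attached four variables $b_\dn,b_\de,b_\ds,b_\dw$. A \emph{state} of the system is an assignment satisfying all constraints, together with a state of each pump in which the port $d$ is on whenever $b_d=1$. Two states are adjacent if they differ in one variable or by a move of one pump. We regard the states of an assembly as a graph too, with the moves as edges.

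A graph $G'$ \emph{simulates} a graph $G$ if there are a union $G''$ of connected components of $G'$ and maps $\pi\colon G''\to G$ and $\sigma\colon G\to G''$ with $\pi\sigma=\mathrm{id}$, such that $\pi$ takes adjacent vertices to equal or adjacent vertices and $\sigma$ takes adjacent vertices to connected vertices. Then $a$ and $b$ are connected if and only if $\sigma(a)$ and $\sigma(b)$ are, and $\sigma$ does not decrease distances. Simulations can be composed.

To keep track of sizes, we call a finite graph \emph{$\Delta$-local on an $r_1\times r_2$-grid} if its vertices are placed on the sites of $[r_1]\times[r_2]$, at most $\Delta$ on each site, so that adjacent vertices lie on equal or neighbouring sites. For a system this term refers to the graph which joins each constraint and each pump to its variables.

\begin{Theorem}\label{realize}
For each $\Delta$ there is a constant $C$ with the following property. Any system which is $\Delta$-local on an $r_1\times r_2$-grid is simulated by an assembly which contains its pumps and lies in a rectangle of size $Cr_1\times Cr_2$. Moreover:
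\begin{enumerate}
\item[(a)] The map $\sigma$ retains the states of the pumps. The states of the other devices depend only on the assignment and on which ports of the pumps are on.
\item[(b)] If there are no pumps, then the tables of the states $\sigma(a)$ have entries at most $5$, and for fixed $\Delta$ they can be computed in polynomial time.
\end{enumerate}
\end{Theorem}

For the proof we use an intermediate notion which ignores the geometry. A \emph{network} consists of finitely many bits, latches and pumps, called its \emph{nodes}, and a simple graph on the set of their ports, whose edges are called \emph{links}. A state of the network is a choice of states of the nodes such that each link has at least one end on. Two states are adjacent if they differ by a move of one node. Locality of a network refers to the graph which joins linked nodes. Note that a move of a node changes at most one port.

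\begin{Lemma}\label{network}
A system which is $\Delta$-local on a grid is simulated by a network in which each port has at most one link, and which is $\Delta'$-local on the same grid. Here $\Delta'$ depends only on $\Delta$.
\end{Lemma}

\begin{proof}
Write each constraint as a conjunction of clauses in which no variable occurs twice. We use the following remark: if two assignments differ in one variable and both satisfy such a clause, then some literal of the clause is true in both.

A clause $A\vee B$, where $A$ and $B$ have at least two literals each, may be replaced by $A\vee z$ and $B\vee\neg z$ with a new variable $z$. By the remark, two adjacent assignments can be extended by a common value of $z$. Two different extensions of the same assignment are adjacent. Hence we obtain a simulation, in which $\pi$ forgets $z$ and $\sigma$ chooses its smallest admissible value. Iterating this, and then repeating literals in short clauses, we may assume that each clause has the form $\lambda_1\vee\lambda_2\vee\lambda_3$.

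For each variable $b$ we take a bit, and we label its ports $(1,1)$ and $(-1,1)$ by $b$ and $\neg b$. We link the port $d$ of each pump to the port $\neg b_d$. For each clause we take three latches $L_1,L_2,L_3$, with ports $\dn_i,\de_i,\ds_i,\dw_i$ and indices modulo $3$, and the links
\[
\{\dw_i,\lambda_i\},\qquad\{\dn_i,\de_{i+1}\},\qquad\{\ds_i,\de_{i-1}\}\qquad(i=1,2,3).
\]

Let $G''$ be the set of states in which each clause has a latch that is set. If a move sets or unsets $L_i$, then $\dn_i$ or $\ds_i$ is off by Lemma~\ref{latch}(b). So $\de_{i+1}$ or $\de_{i-1}$ is on, and another latch of the clause is set. Thus $G''$ is a union of components. Define $\pi$ by giving $b$ the value $1$ exactly when the port $b$ is on. A literal whose port is on is then true. If $L_i$ is set, then $\dw_i$ is off, and so $\lambda_i$ is true. If $b_d=1$, then the port $\neg b_d$ is off, and so $d$ is on. Hence $\pi$ takes $G''$ to states of the system.

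Conversely, let a state of the system be given. In each bit turn on only the port of the true literal. For each clause choose a non-empty set $\Lambda$ of indices of true literals. Put $L_i$ into the rest state with $\de_i$ on if $i\in\Lambda$, and into the one with $\dw_i$ on otherwise. This is a state in $G''$, and we define $\sigma$ by choosing all $\Lambda$ maximal.

Suppose that $\lambda_i$ is true and that $\Lambda$ contains some $j\neq i$. Then all ports linked to $\de_i$ or $\dw_i$ are on, and so is the port linked to one of $\dn_i$, $\ds_i$. By Lemma~\ref{latch}(c) we can switch $L_i$ to its other rest state. Hence all choices of $\Lambda$ give connected states. In order to change a variable, pass in each clause to $\Lambda=\{i\}$, where $\lambda_i$ is true before and after the change. All ports linked to the literal which becomes false are now on, and the bit can be switched by two moves. Moves of the pumps are simply copied. So the network simulates the system.

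Finally, suppose that a port $v$ has several links. Add a bit, divide the links at $v$ into two non-empty groups, and attach these to the ports $(1,1)$ and $(-1,-1)$ of the bit instead. Then link $v$ to the port $(-1,1)$. If one of $\pm(1,1)$ is on, then so is $v$. Thus forgetting the new bit defines $\pi$. Let $\sigma$ turn on both of $\pm(1,1)$ if $v$ is on, and only $(-1,1)$ otherwise. When a move of the old network turns $v$ off, the other ends of all links at $v$ are on, so the new bit can be switched just before this move. We obtain a simulation again, and we repeat until each port has at most one link.

All these steps add a bounded number of objects at each site, so locality is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
We draw the network of Lemma~\ref{network} in the plane. The nodes are lattice points, and their four ports correspond to the four directions. The links are simple lattice paths which leave their ends in the directions of the respective ports, pass through no node, and meet only where two of them cross at right angles. An area of size $O(r_1)\times O(r_2)$ suffices. Indeed, allot a square block to each site, and to each link between two sites its own point on the common side of the blocks. Each block then has to hold a bounded number of nodes and arcs, with crossings allowed, and so its size can be bounded in terms of $\Delta$.

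Magnify the drawing by an absolute constant. Put the devices at the nodes, and a crossing wherever two paths meet. The quadrants of the four ports of a bit or a cross have mutual distance at least $2$, and they have boundary rays which point away from the device in the four directions. We reroute each path near the device so that it starts at the port and follows this ray for a while. If the magnification is large enough, all segments of the resulting paths are long. Moreover, apart from the initial segments at a common device, non-consecutive segments are far from each other, and each segment is far from the devices at which it does not start.

We now cover the paths by the main rows of strips. At a port, the strip is put on that side of the path for which it lies in the quadrant. At a left turn both strips are put on the right side, and at a right turn both are put on the left side. If the two ends of a segment ask for the same side, we use one strip for the segment. Otherwise we use two strips on opposite sides, which meet near the middle. In each case consecutive devices form a junction, so we obtain an assembly.

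Each link $\{v,v'\}$ has become a chain of strips and crossings. The two ports by which the chain enters and leaves one of its members are never both on, by Example~\ref{basic} and Lemma~\ref{latch}(a). If $v$ is off, it follows from one member to the next that each has its port facing $v$ on and its port facing $v'$ off. Hence $v'$ is on. Thus forgetting the chains defines a map $\pi$ to the states of the network.

We say that the chain \emph{leans on} $v$ if its crossings are in rest states and each member has its port facing $v'$ on. This is permitted if $v$ is on. Suppose that $v$ and $v'$ are both on. Then we can switch the members one after the other, beginning next to $v'$, until the chain leans on $v'$. By Lemma~\ref{latch}(c) this does not disturb the chains which cross it.

Fix a preferred end of each link. Let $\sigma$ make the chain lean on this end if it is on, and on the other end otherwise. Given a move of the network, each link has an end which is on before and after the move. We let all chains lean on such ends, carry out the move, and readjust the chains. Hence the assembly simulates the network. Properties (a) and (b) are clear from the definitions of the maps $\sigma$.
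\end{proof}

\section{Embedded prime ideals of ideals of adjacent $2$-minors}

The \emph{cross ratio} of a submatrix $\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$ of $X$ is the Laurent monomial $x_2x_3/(x_1x_4)$. Let $A=K[y_1,\ldots,y_k]$. We say that an ideal $J\subset A$ \emph{occurs} in $I_{m,n}$ if there are monomials $u,h\in S$ and cross ratios $g_1,\ldots,g_k\in S_h$ of pairwise disjoint submatrices such that
\[
J=\psi^{-1}(I_{m,n}S_h:u),\qquad\text{where}\quad\psi\colon A\to S_h,\quad y_i\mapsto g_i^{16}.
\]

Let $J$ be generated by binomials $y^{a_\rho}-y^{b_\rho}$. The \emph{length} of this presentation is $k+\sum_\rho(|a_\rho|+|b_\rho|)$. We call the presentation $\Delta$-local on a grid if the binomials have degree at most $\Delta$, and if the graph which joins each binomial to its variables is $\Delta$-local on this grid.

\begin{Theorem}\label{universal}
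Let $J\subset A$ be an ideal generated by binomials.
\begin{enumerate}
\item[(a)] If the presentation is $\Delta$-local on an $r_1\times r_2$-grid, then $J$ occurs in $I_{m,n}$ for all $m\geq Cr_1$ and $n\geq Cr_2$, where $C$ depends only on $\Delta$.
\item[(b)] If the presentation has length $\ell$, then $J$ occurs in $I_{m,n}$ for all $m,n\geq C_0\ell$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{Theorem}

We attach a system to $J$. For an even number $L\geq6$, the strings $1^i0^{L/2-i}$ and $0^i1^{L/2-i}$ form an induced cycle of length $L$ in the cube $\{0,1\}^{L/2}$. Thus $L/2$ variables and one constraint represent an element of $\ZZ/L\ZZ$ which changes in steps of $\pm1$. We call this a \emph{dial}.

For each variable $y_i$ we take a pump and its four variables, with the constraint that $\{d\colon b_d=1\}$ is one of the sets $H_j$. The index $\chi_i=j\in\ZZ/8\ZZ$ again changes in steps of $\pm1$.

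For each generator $y^a-y^b=y^{a_\rho}-y^{b_\rho}$, where we may assume that $a\neq0$, we take a dial $\theta_\rho$ with $L=128(|a|+|b|)$. We represent its values by the integers $-128|b|\leq\theta_\rho<128|a|$. We choose a lattice path $\delta_\rho(t)\in\ZZ^k$, $-128|b|\leq t\leq128|a|$, with unit steps and with
\[
\delta_\rho(-128|b|)=-128b,\qquad\delta_\rho(0)=0,\qquad\delta_\rho(128|a|)=-128a.
\]
Both halves of the path are shortest paths. Hence $\delta_\rho(t)\leq0$ componentwise, and only the coordinates of variables in the generator are non-zero. Finally we impose the $k$ constraints
\begin{equation}\label{couple}
\chi-\sum_\rho\delta_\rho(\theta_\rho)\equiv\varepsilon\pmod 8\qquad\text{for some }\varepsilon\in\{-1,0,1\}^k.
\end{equation}
For $v\in\NN^k$ and $\tau\geq16\max_iv_i$, let $\Omega(v,\tau)$ be the state in which $\chi$ and all dials are $0$, and the $i$th pump is in the state $R(16v_i,\tau-16v_i)$.

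\begin{Lemma}\label{machine}
Let $v,v'\in\NN^k$. If $\Omega(v,\tau)$ and $\Omega(v',\tau)$ are connected for some $\tau$, then $y^v-y^{v'}\in J$. If $y^v-y^{v'}\in J$, then they are connected for all large $\tau$.
\end{Lemma}

\begin{proof}
For a state of the system let $\varphi\in\ZZ^k$ be the vector whose $i$th entry is the angle $\varphi_{\chi_i}$ of the $i$th pump. With $\varepsilon$ as in \eqref{couple}, put
\[
\nu=\frac1{128}\Bigl(\varphi-\varepsilon-\sum_\rho\delta_\rho(\theta_\rho)\Bigr).
\]
By Lemma~\ref{pump}(c) we have $\nu=v$ in the state $\Omega(v,\tau)$. We follow $\nu$ along a walk which starts there. If the left side of \eqref{couple} changes by a signed unit vector modulo $8$, then $\varepsilon$ changes by exactly this vector. Therefore, by Lemma~\ref{pump}(a) and (b), $\nu$ is not changed by a move of a pump, by a step of $\chi$, or by a step of a dial between consecutive representatives.

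The only remaining step takes a dial from $128|a|-1$ to $-128|b|$, or back. In the forward direction it changes $\delta_\rho(\theta_\rho)$ by $128(a-b)$ plus a signed unit vector, and so it adds $b-a$ to $\nu$. In particular $\nu$ remains integral. In the state with $\theta_\rho=-128|b|$, Lemma~\ref{pump}(c) gives
\[
128\nu_i\geq-112-1+128b_i\qquad\text{for all }i,
\]
and hence $\nu\geq b$. So in such a step $\nu$ passes between $w+a$ and $w+b$ for some $w\in\NN^k$. It follows that the class of $y^\nu$ modulo $J$ is constant along the walk. This proves the first assertion.

For the second one we may assume that $v=w+a$ and $v'=w+b$ for a generator $y^a-y^b$ and some $w\in\NN^k$. By Lemma~\ref{pump}, the states $R(j,\tau-j)$, $0\leq j\leq\tau$, lie on a walk of a pump and its four variables along which the angle runs through $0,1,\ldots,8\tau$. Turn the dial $\theta_\rho$ once around in the positive direction. After each step, move the pump concerned forward or backward along this walk so as to restore $\varepsilon=0$. Then $\varphi$ descends from $128v$ to $128w$ and rises to $128v'$. Its entries stay between $0$ and $8\tau$, so all these steps are possible, and we arrive at $\Omega(v',\tau)$.
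\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
(a) The system of $J$ is $\Delta'$-local on the same grid, where $\Delta'$ depends only on $\Delta$. We place the assembly of Theorem~\ref{realize} inside the matrix $X$. Let $g_i=x_{\dn\de}x_{\ds\dw}/(x_{\dn\dw}x_{\ds\de})$ be the cross ratio of the four corner points next to the centre of the $i$th pump, and let $h$ be the product of the denominators. Let $u$ be the monomial of the table of $\sigma(\Omega(0,0))$. By Theorem~\ref{realize}(a), the monomial of the table of $\sigma(\Omega(v,\tau))$ is $uh^\tau\psi(y^v)$. Thus Lemma~\ref{machine}, Theorem~\ref{realize}, Proposition~\ref{glue} and \cite[Theorem 1.1]{DES} show that, for given $v,v'$ and all large $\tau$,
\[
y^v-y^{v'}\in J\quad\Longleftrightarrow\quad uh^\tau\psi(y^v)-uh^\tau\psi(y^{v'})\in I_{m,n}.
\]
A polynomial belongs to a binomial ideal if and only if its coefficients add up to zero on each congruence class of monomials. Hence for any $f\in A$ and all large $\tau$ we have $f\in J$ if and only if $uh^\tau\psi(f)\in I_{m,n}$, as desired.

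(b) We introduce new variables for the partial products of the monomials. This gives a presentation of $A/J$ with $O(\ell)$ variables and $O(\ell)$ binomials, each of degree at most $2$ and in at most three variables. Give each variable its own row of a grid, and each binomial its own column. Put a copy of each variable on every site of its row. Put each binomial on the first site of its column, and lead a chain of copies of each of its variables to it along this column. Identify consecutive copies by linear binomials.

We obtain a binomial ideal $J'$ with $J'\cap A=J$, whose presentation is $\Delta_0$-local on an $O(\ell)\times O(\ell)$-grid for an absolute constant $\Delta_0$. Now apply (a) to $J'$ and restrict $\psi$ to $A$.
\end{proof}

\begin{Corollary}\label{primary}
Suppose that $J$ occurs in $I_{m,n}$, and let $I_{m,n}=\bigcap_jQ_j$ be a primary decomposition. Then the proper ideals among the $\psi^{-1}(Q_jS_h:u)$ form a primary decomposition of $J$. In particular, each associated prime ideal of $J$ is of the form $\psi^{-1}(PS_h)$ for an associated prime ideal $P$ of $I_{m,n}$.
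\end{Corollary}

\begin{proof}
Localizations, colons and preimages commute with finite intersections. If $Q_j$ is $P$-primary, then $Q_jS_h:u$ is the unit ideal or $PS_h$-primary, and in the latter case its preimage is $\psi^{-1}(PS_h)$-primary.
\end{proof}

The minimal prime ideals of $I_{m,n}$ are defined over the prime field. This fails for the embedded ones.

\begin{Corollary}\label{roots}
Let $K=\CC$, and let $\zeta$ be a root of unity. For all large $m$ and $n$, the ideal $I_{m,n}$ has an associated prime ideal $P$ such that every subfield of $\CC$ over which $P$ is defined contains $\zeta$.
\end{Corollary}

\begin{proof}
Let $\zeta^d=1$, and apply Corollary~\ref{primary} to $J=(y^d-1)$ and its associated prime ideal $(y-\zeta)$. We find an associated prime ideal $P$ and monomials $u_1,u_2$ with $u_1-\zeta u_2\in P$ and $u_2\notin P$. Suppose that $P$ is defined over a field $F$ with $\zeta\notin F$. Choose an $F$-linear map $\CC\to F$ with $1\mapsto0$ and $\zeta\mapsto1$. Applied to the coefficients, it maps $P$ into $P$. This gives $u_2\in P$, a contradiction.
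\end{proof}

\section{Regularity and Gr\"obner bases of ideals of adjacent $2$-minors}

Since Theorem~\ref{universal}(a) loses only a constant factor in area, it determines the order of growth of several invariants of $I_{m,n}$.

\begin{Theorem}\label{double}
There are constants $c>0$ and $m_0$ such that, for every field $K$ and all $m,n\geq m_0$, each of the following numbers lies between $2^{2^{cmn}}$ and $2^{2^{2mn}}$:
\begin{enumerate}
\item[(a)] the number of embedded prime ideals of $I_{m,n}$ over the algebraic closure of $K$;
\item[(b)] the largest degree in the reduced Gr\"obner basis of $I_{m,n}$, for any monomial order and after any linear change of coordinates;
\item[(c)] the Castelnuovo--Mumford regularity of $I_{m,n}$.
\end{enumerate}
\end{Theorem}

We need a local presentation with doubly exponentially many associated prime ideals. For the ideals of Mayr and Meyer \cite{MM}, Swanson \cite{Sw} proved a doubly exponential upper bound for this number and left open whether it is of the right order. We avoid this question by adding one relation.

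We use the Mayr--Meyer relations in the form given by Bayer and Stillman \cite{BS2}. For each \emph{level} $j\geq0$ there are ten variables $s,f,c_1,\ldots,c_4,b_1,\ldots,b_4$. The relations of level $0$ are $sc_i=fc_ib_i^2$ for $i=1,\ldots,4$. If the unprimed variables have level $j$ and the primed ones have level $j+1$, then the relations of level $j+1$ are
\begin{equation}\label{mm}
\begin{gathered}
s'=sc_1,\qquad f'=sc_4,\qquad fc_1=sc_2,\qquad sc_2=sc_3,\qquad sc_3=fc_4,\\
fc_2b_1=fc_3b_4,\qquad fc_2c_i'b_2=fc_2c_i'b_i'b_3\quad(i=1,\ldots,4).
\end{gathered}
\end{equation}
Let $J_j$ be the binomial ideal of the relations of level at most $j$. The next lemma is the basic lemma of \cite{MM} and \cite{BS2}, with an additional factor $\beta$. We include a proof because we need this factor.

\begin{Lemma}\label{mayr}
Let $s,f,c_i,b_i$ be the variables of level $j$, let $e=2^{2^j}$, and let $\beta$ be a monomial in $b_1,\ldots,b_4$. The monomials which are congruent to $sc_i\beta$ modulo $J_j$ and divisible by $s$ or $f$ are exactly $sc_i\beta$ and $fc_ib_i^e\beta$. Those congruent to $fc_i\beta$ are $fc_i\beta$ and, if $b_i^e$ divides $\beta$, also $sc_i\beta/b_i^e$.
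\end{Lemma}

\begin{proof}
The second assertion follows from the first by multiplying with $b_i^e$. The first is clear for $j=0$. Assume both for level $j$, and let $\beta'$ be a monomial in $b_1',\ldots,b_4'$. Consider the monomials $c_i'\beta'(b_i')^t\mu$, where $0\leq p,q\leq e$ and $\mu$ and $t$ are as follows:
\[
\begin{array}{l|l}
\mu&t\\ \hline
s'\ \text{ or }\ sc_1&0\\
z\,b_1^{e-p}b_4^p\ \text{ with }\ z\in\{fc_1,sc_2,sc_3,fc_4\}&pe\\
fc_2\,b_1^{e-p}b_4^p\,b_2^{e-q}b_3^q&pe+q\\
fc_3\,b_1^{e-p}b_4^p\,b_2^{e-q}b_3^q&(p-1)e+q,\ \text{ if this is }\geq0\\
f'\ \text{ or }\ sc_4&e^2
\end{array}
\]
By inspection, this list is closed under the relations \eqref{mm} and under the relations $sc_l=fc_lb_l^e$, $l=1,\ldots,4$, applied in either direction.

Call a monomial \emph{visible} if it is divisible by one of $s,f,s',f'$. Both sides of each relation \eqref{mm} are visible. Hence, in a chain of relations which starts at $s'c_i'\beta'$, two successive visible monomials either differ by a relation \eqref{mm} or are congruent modulo $J_j$. No relation of $J_j$ applies when $\mu$ is $s'$ or $f'$, and in the other cases the induction hypothesis applies. It follows that all visible monomials of the chain are on the list. The only ones divisible by $s'$ or $f'$ are $s'c_i'\beta'$ and $f'c_i'(b_i')^{e^2}\beta'$.

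These two monomials are congruent. Indeed, from $s'$ we reach $sc_2b_1^e$ through $sc_1$ and $fc_1b_1^e$. From $sc_2b_1^{e-p}b_4^p$ with $p<e$ we pass to the third line, raise $q$ from $0$ to $e$, pass to the fourth line, and return to the second line with $p+1$ in place of $p$. For $p=e$ we finish through $fc_4b_4^e$ and $sc_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{double}]
The numbers (b) and (c) do not change under field extensions, so we may assume that $K$ is algebraically closed. Let $s,f,c_1,b_1$ have level $j$, and let $e=2^{2^j}$. Choose $\eta\in\{0,1\}$ such that $d=e+\eta$ is non-zero in $K$, and put
\[
J=J_j+(fc_1-sc_1b_1^\eta).
\]
Then $sc_1\equiv fc_1b_1^e\equiv sc_1b_1^d$ modulo $J$. Assign to $sc_1b_1^t$ the residue of $t$ modulo $d$, and to $fc_1b_1^t$ that of $t+\eta$. By Lemma~\ref{mayr}, in a chain of relations which starts at $sc_1b_1^t$ all monomials divisible by $s$ or $f$ have one of these two forms, and they all have the same residue. Therefore
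\[
(J:sc_1)\cap K[b_1]=(b_1^d-1).
\]
As in Corollary~\ref{primary}, it follows that $J$ has at least $d\geq2^{2^j}$ associated prime ideals.

Let $j=r_1r_2-1$, and place the levels one after the other along a path through all sites of an $r_1\times r_2$-grid. Then the presentation of $J$ is $\Delta$-local for an absolute constant $\Delta$. Let $C$ be the constant of Theorem~\ref{universal}(a), and take $r_1=\lfloor m/C\rfloor$ and $r_2=\lfloor n/C\rfloor$. By Corollary~\ref{primary}, $I_{m,n}$ has at least $2^{2^{r_1r_2-1}}$ associated prime ideals. At most $2^{mn}$ of them are minimal \cite{HSu,HH}. This gives the lower bound for (a).

The number of associated prime ideals of a graded ideal is at most its arithmetic degree. By Sturmfels, Trung and Vogel \cite{STV}, the arithmetic degree does not decrease on passing to an initial ideal, and for a monomial ideal it is the number of standard pairs. Here a standard pair consists of a set $Y$ of variables and a monomial $x^a$ in the other variables such that $x^aK[Y]$ meets the ideal only in $0$ and is maximal with this property. If the monomial ideal is generated in degrees at most $D$, then maximality forces all exponents of $x^a$ to be less than $D$. Hence, if $D$ is the number (b), then
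\begin{equation}\label{count}
|\operatorname{Ass}(S/I_{m,n})|\leq(D+1)^{mn}.
\end{equation}
This gives the lower bound for (b), after decreasing $c$ and increasing $m_0$. By Bayer and Stillman \cite{BS1}, the reverse lexicographic initial ideal in generic coordinates is generated in degrees at most $\reg I_{m,n}$. So the lower bound for (c) follows from that for (b).

For any ideal generated by quadrics in $mn$ variables, the bound of Dub\'e \cite{Du} gives $D\leq2\cdot4^{2^{mn-1}}$, and the bound of Caviglia and Sbarra \cite{CS} gives regularity at most $4^{2^{mn-2}}$. Together with \eqref{count} this yields the upper bounds.
\end{proof}

The lower bounds also hold for the ideal of any configuration of adjacent $2$-minors which contains all adjacent $2$-minors of an $m\times n$-block. Indeed, tables supported in the block never leave it, so the proof of Theorem~\ref{universal} applies without change. For (a) one notes that the prime ideals $\psi^{-1}(PS_h)$ found above are distinct, and that at most $2^{mn}$ of them can come from minimal prime ideals $P$ once the variables outside the block are set to zero; adding these variables to an embedded prime ideal of $I_{m,n}$ need not give an associated prime ideal, however, and so for general configurations we claim the bound (a) only for the number of all associated prime ideals.

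\section{Connectedness of contingency tables}

If the moves of all $2$-minors are allowed, then two tables are connected as soon as they have the same row and column sums. For adjacent moves we have the following result.

\begin{Theorem}\label{tables}
There are constants $c>0$ and $m_0$ with the following properties.
\begin{enumerate}
\item[(a)] It is PSPACE-complete to decide whether two contingency tables, with entries written in binary, are connected by adjacent moves. For each fixed $m\geq m_0$ the problem remains PSPACE-complete for tables with $m$ rows and entries at most $5$.
\item[(b)] For all $m,n\geq m_0$ there are two $m\times n$-tables with entries at most $5$ which are connected by adjacent moves, but not by fewer than $2^{cmn}$ of them.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Moves preserve the sum of all entries. Hence a connecting sequence can be guessed step by step in polynomial space, and the problem lies in PSPACE by Savitch's theorem.

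Wrochna \cite{W} proved that there is a fixed finite directed graph $\Gamma$ for which the following problem is PSPACE-complete: given two walks in $\Gamma$ with the same number $\ell$ of vertices, decide whether one can be transformed into the other by changing one vertex at a time, so that all intermediate sequences are walks. We take Boolean variables which describe $\ell$ subsets $A_1,\ldots,A_\ell$ of the vertex set of $\Gamma$. The constraints say that each $A_i$ is non-empty and that all pairs in $A_i\times A_{i+1}$ are arcs.

Walks correspond to the states in which all $A_i$ are singletons, and a change of a vertex from $a$ to $a'$ is realized by passing through $\{a,a'\}$. Conversely, for any state all elements of $A_1\times\cdots\times A_\ell$ are walks which can be transformed into each other, and for adjacent states one of these products contains the other. So two walks can be transformed into each other if and only if their states are connected.

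The system is $\Delta$-local on a $1\times\ell$-grid, where $\Delta$ depends only on $\Gamma$. By Theorem~\ref{realize} and Proposition~\ref{glue} we obtain in polynomial time two tables with $C$ rows and entries at most $5$ which are connected if and only if the two states are. We may add zero rows to reach any $m\geq C$.

(b) Place $\ell=r_1r_2$ dials $\theta_1,\ldots,\theta_\ell\in\ZZ/8\ZZ$ along a path through an $r_1\times r_2$-grid, with the constraints $\theta_i-2\theta_{i+1}\in\{-1,0,1\}$ for $i<\ell$. Along a walk which starts at the zero state we lift the $\theta_i$ to integers $t_i$ which start at $0$ and change in steps of $\pm1$. The difference $t_i-2t_{i+1}$ changes by at most $2$ in each step, and so it remains in $\{-1,0,1\}$.

By induction on $j$, one can raise $t_j$ by $1$ without changing $t_{j+1},\ldots,t_\ell$ and without violating the constraints with $i<j$. Indeed, raise $t_{j-1}$ until $t_{j-1}-2t_j=1$, and then raise $t_j$. Hence the zero state is connected to a state with $\theta_\ell=2$. At the end of any walk to this state we have $|t_\ell|\geq2$ and $|t_i|-1\geq2(|t_{i+1}|-1)$ for all $i<\ell$. Thus $|t_1|>2^{\ell-1}$, and the walk has more than $2^{\ell-1}$ steps. Since $\sigma$ does not decrease distances, the assertion follows from Theorem~\ref{realize} and Proposition~\ref{glue} with $r_1=\lfloor m/C\rfloor$ and $r_2=\lfloor n/C\rfloor$.
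\end{proof}

In particular, there are sets of mutually connected $m\times n$-tables with total sum at most $5mn$ on which every random walk by adjacent moves needs exponentially many steps to get from one given table to another. For tables with two rows the connected components are described in \cite{DES}. We do not know the smallest number of rows for which the conclusions of Theorem~\ref{double} and Theorem~\ref{tables} hold as $n$ grows.

\end{document}
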